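\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{A short proof of the Max-Min theorem on spectral radius and connectedness of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
How large can the spectral radius of a minimally $k$-(edge)-connected graph of order $n$ be?
Lou and He [Electron. J. Combin. 32 (2025) \#P2.33] showed that $K_{k,n-k}$ is the unique
extremal graph when $k\geq3$ and $n\geq10368k^3(k+1)^2$.
We give a short proof, valid for all $k\geq1$ and $n\geq50k$, which treats vertex- and
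edge-connectivity together and quotes nothing beyond the Perron--Frobenius theorem.
It compares the squared spectral radius with the number of edges, and the number of edges with
$k(n-k)$. Triangles gain more in the first comparison than they lose in the second,
so an extremal graph has none.

\begin{flushleft}
\textbf{Keywords:} minimally $k$-(edge)-connected graph; spectral radius; fractional triangle cover
\end{flushleft}
\textbf{AMS Classification:} 05C50\ \ 05C40\ \ 05C35

\section{Introduction}

All graphs in this paper are finite and simple. A graph with more than $k$ vertices is
\emph{$k$-connected} (respectively, \emph{$k$-edge-connected}) if it cannot be disconnected by
deleting fewer than $k$ vertices (respectively, edges). It is \emph{minimally $k$-(edge)-connected}
if it is $k$-(edge)-connected and loses this property whenever an edge is deleted.
For $n\geq2k$, the complete bipartite graph $K_{k,n-k}$ is minimal in both senses,
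since it is $k$-connected and each of its edges has an end of degree $k$.

The edge-extremal problem for these graphs is classical. Mader \cite{Mader-1,Mader-2}
(see also \cite[Chapter I]{B}) proved that a minimally $k$-(edge)-connected graph of order
$n\geq3k$ has at most $k(n-k)$ edges. We need only an approximate form of this bound, which has
a quick proof. A \emph{fractional triangle cover} of $G$ assigns non-negative weights to the edges
so that the three edges of each triangle have total weight at least $1$.
Let $\tau^*(G)$ be the least total weight of such a cover, and let $e(G)$ be the number of edges.

\begin{thm}\label{thm-1.1}
If $G$ is a minimally $k$-(edge)-connected graph of order $n>2k$, then
\begin{equation}\label{eq-1}
e(G)\leq k(n-k)+\frac{3k}{n-2k}\,\tau^*(G).
\end{equation}
\end{thm}

The \emph{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$.
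Since $\rho^2(K_{k,n-k})=k(n-k)$, Mader's theorem suggests the following Max-Min problem.

\begin{prob}\label{prob-1}
Does $K_{k,n-k}$ have the largest spectral radius among the minimally $k$-(edge)-connected
graphs of order $n$?
\end{prob}

Chen and Guo \cite{CG} settled the case $k=2$, and Fan, Goryainov and Lin \cite{FGL} treated
minimally $3$-connected graphs. Lou and He \cite{LH} gave an affirmative answer for $k\geq3$ and
$n\geq18k/\alpha^2=10368k^3(k+1)^2$, where $\alpha=\frac{1}{24k(k+1)}$.
They first bound the size of every subgraph, using several theorems of Mader and separate arguments
for the two kinds of connectivity. They then study three level sets of the Perron vector to find $k$
vertices of large degree, and finish by switching edges.
A fixed-size counterpart for minimally $k$-edge-connected graphs with $\Omega(k^6)$ edges is due to
Zhai, Lin and Shu; see the account in \cite{WLL}.

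We approach the problem through triangles. Nosal \cite{Nosal} proved that $\rho^2(G)\leq e(G)$ for
triangle-free graphs. The same is true if each edge lies in few triangles compared with $\rho(G)$.
Following earlier bounds such as \cite{N,ZLL}, Zhao, You, Zeng and Zhang \cite{ZYZZ} obtained the
sharp result: if $G$ is connected, is not complete bipartite and satisfies $\rho^2(G)\geq e(G)$, then
some edge lies in at least $\rho(G)/3$ triangles. We prove a variant that has a weaker constant but
measures the gap between $e(G)$ and $\rho^2(G)$ by $\tau^*(G)$.

\begin{thm}\label{thm-1.2}
Let $G$ be a connected graph in which every edge lies in at most $b$ triangles, and suppose that
$\rho=\rho(G)>6b\geq0$. Then
\[
e(G)-\rho^2\geq\Big(1-\frac{6b}{\rho}\Big)\tau^*(G).
\]
Moreover, if $e(G)=\rho^2$, then $G$ is complete bipartite.
\end{thm}

The gain in Theorem \ref{thm-1.2} outweighs the loss in Theorem \ref{thm-1.1}.
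This gives our main result, which contains the theorem of Lou and He.

\begin{thm}\label{thm-1.3}
Let $k\geq1$ and $n\geq50k$. Every minimally $k$-(edge)-connected graph $G$ of order $n$ satisfies
$\rho(G)\leq\sqrt{k(n-k)}$, with equality if and only if $G\cong K_{k,n-k}$.
\end{thm}

Two ingredients come from earlier work, and both are proved in full below.
Lemma \ref{lem-2.2} is the scan-first search argument of Cheriyan, Kao and Thurimella \cite{CKT};
see also Nagamochi and Ibaraki \cite{NI}. The proof of Theorem \ref{thm-1.2} is a form of the
Perron-weighted triangle count of \cite{ZYZZ}, developed further by Li, Liu and Ning \cite{LLN},
whose unweighted version goes back to \cite{KN,BN}. Our contribution is to bring this count to
Problem \ref{prob-1} and to link the two ingredients through $\tau^*$.

A threshold linear in $k$ cannot be avoided (see Remark \ref{rem-2}), but we have not optimized
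the constant.

\begin{prob}\label{prob-2}
What is the least $n_0(k)$ such that the conclusion of Theorem \ref{thm-1.3} holds for all
$n\geq n_0(k)$?
\end{prob}

Section \ref{sec-2} contains the proof of Theorem \ref{thm-1.1}, and Section \ref{sec-3} contains
the proofs of Theorems \ref{thm-1.2} and \ref{thm-1.3}.

\section{Structural properties}\label{sec-2}

We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $t(G)$ for the
number of triangles in $G$. Restricting a cover shows that $\tau^*(H)\leq\tau^*(G)$ for every
subgraph $H$ of $G$. If every edge of $G$ lies in at most $b$ triangles, then summing the weights
of an optimal cover over all triangles gives
\begin{equation}\label{eq-2}
t(G)\leq b\,\tau^*(G).
\end{equation}

For an integer $k\geq0$, call $G$ \emph{$k$-thin} if for every edge $uv$ there is a partition
$V(G)=X\cup S\cup Y$ with $u\in X$, $v\in Y$ and $|S|<k$, such that $uv$ is the only edge between
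$X$ and $Y$. (The set $S$ may be empty.) Subgraphs of $k$-thin graphs are $k$-thin, and a $0$-thin
graph has no edges. Every common neighbor of $u$ and $v$ belongs to $S$, so
\emph{each edge of a $k$-thin graph lies in fewer than $k$ triangles}.

\begin{lem}\label{lem-2.1}
Every minimally $k$-(edge)-connected graph $G$ is $k$-thin.
\end{lem}

\begin{proof}
Let $uv$ be an edge. If $G$ is minimally $k$-connected, then some set $S$ with $|S|<k$ separates
$G-uv$ into non-empty parts $X$ and $Y$. As $G-S$ is connected, $uv$ joins $X$ to $Y$.

If $G$ is minimally $k$-edge-connected, then $G-uv$ has a cut $(X',Y')$ with fewer than $k$ edges,
and $uv$ must cross it because $G$ is $k$-edge-connected. Form $S$ by choosing, from each of the
other edges across the cut, an end outside $\{u,v\}$. Then take $X=X'\setminus S$ and
$Y=Y'\setminus S$.
\end{proof}

Order the vertices of each component of $G$ so that every vertex except the first one, the
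\emph{root}, has an earlier neighbor. The \emph{search forest} of this ordering is the set $F$ of
edges joining each non-root vertex to its earliest neighbor.

\begin{lem}\label{lem-2.2}
Let $k\geq1$. If $G$ is $k$-thin and $F$ is a search forest of $G$, then $G-F$ is $(k-1)$-thin.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. Let $uv\in E(G)\setminus F$, and let $X,S,Y$ be a partition
for $uv$ as in the definition. By symmetry, assume that the root is not in $Y$.
Since $F$ has no edge between $X$ and $Y$, the earliest neighbor of each $y\in Y$ lies in $S\cup Y$,
and it precedes $y$. Hence the first vertex $s$ of $S\cup Y$ belongs to $S$.
Moreover, if $y\in Y$ is adjacent to $s$, then $s$ is its earliest neighbor, and so $sy\in F$.
Thus $uv$ is the only edge of $G-F$ between $X\cup\{s\}$ and $Y$, while $|S\setminus\{s\}|<k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
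By Lemma \ref{lem-2.1}, it is enough to prove \eqref{eq-1} for all $k$-thin graphs $G$ of order
$n>2k$. We use induction on $k$, the case $k=0$ being trivial.
Let $k\geq1$. We may assume that $e(G)>k(n-k)$. By averaging and \eqref{eq-2} with $b=k$,
some edge $uv$ lies in exactly $c$ triangles, where
\[
c\leq\frac{3t(G)}{e(G)}\leq\frac{3k\,\tau^*(G)}{k(n-k)}\leq\frac{3\tau^*(G)}{n-2k}.
\]
Take a search forest $F$ whose ordering of the component of $uv$ begins with $u,v$.
Then $|F|\leq n-1$. Also, $F$ contains every edge at $u$, and every edge at $v$ except the $c$ edges
to common neighbors of $u$ and $v$. By Lemma \ref{lem-2.2}, the graph $H=(G-F)-\{u,v\}$ is
$(k-1)$-thin. It has order $n-2$, and $(n-2)-2(k-1)=n-2k>0$. By induction,
\begin{align*}
e(G)&\leq(n-1)+c+e(H)\\
&\leq(n-1)+\frac{3\tau^*(G)}{n-2k}+(k-1)(n-k-1)+\frac{3(k-1)\tau^*(G)}{n-2k}\\
&=k(n-k)+\frac{3k}{n-2k}\,\tau^*(G).\qedhere
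\end{align*}
\end{proof}

\section{Spectral extremal results}\label{sec-3}

Let $G$ be a connected graph with $\rho=\rho(G)>0$. By the Perron--Frobenius theorem, $\rho$ has a
positive eigenvector $x$, which we scale so that its coordinates sum to $1$.
For $U\subseteq V(G)$, put $x(U)=\sum_{v\in U}x_v$. Then $\rho x_v=x(N(v))\leq1$, so
\begin{equation}\label{eq-3}
x_v\leq1/\rho\quad\text{for every }v\in V(G).
\end{equation}
For an edge $f=uv$, let
\[
C_f=N(u)\cap N(v)\qquad\text{and}\qquad D_f=V(G)\setminus\big(N(u)\cup N(v)\big).
\]

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
Summing the equations $\rho x_v=x(N(v))$ gives
$\rho=\sum_vd(v)x_v=\sum_{uv\in E(G)}(x_u+x_v)$. For an edge $f=uv$ we have
\[
\rho(x_u+x_v)=x(N(u))+x(N(v))=1-x(D_f)+x(C_f).
\]
Summing over all edges, we obtain
\begin{equation}\label{eq-4}
e(G)-\rho^2=\sum_{f\in E(G)}x(D_f)-\sum_{f\in E(G)}x(C_f).
\end{equation}

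Let $T$ be a triangle. Every vertex of $G$ is either adjacent to two vertices of $T$ or non-adjacent
to two vertices of $T$, so it lies in $C_f\cup D_f$ for some edge $f$ of $T$.
Since $x(C_f)\leq b/\rho$ by \eqref{eq-3}, it follows that
\[
\sum_{f\in E(T)}x(D_f)\geq1-\frac{3b}{\rho}>0.
\]
Thus the weights $x(D_f)/(1-3b/\rho)$ form a fractional triangle cover, and the first sum in
\eqref{eq-4} is at least $(1-3b/\rho)\tau^*(G)$.
As $\sum_f|C_f|=3t(G)$, the second sum is at most $3t(G)/\rho\leq(3b/\rho)\tau^*(G)$
by \eqref{eq-3} and \eqref{eq-2}. This proves the inequality.

Now suppose that $e(G)=\rho^2$. Then $\tau^*(G)=0$, so $G$ is triangle-free and every $C_f$ is empty.
By \eqref{eq-4} and the positivity of $x$, every $D_f$ is empty too.
Hence, for a fixed edge $uv$, the sets $N(u)$ and $N(v)$ are independent and partition $V(G)$.
If $p\in N(u)$ and $q\in N(v)$, then $q\notin N(u)$ and $D_{up}=\varnothing$, so $q\in N(p)$.
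Therefore $G$ is complete bipartite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.3}]
As $\rho^2(K_{k,n-k})=k(n-k)$, it suffices to show that $\rho^2\geq k(n-k)$ forces
$G\cong K_{k,n-k}$. Under this assumption $\rho\geq7k$, because $n\geq50k$.
By Lemma \ref{lem-2.1}, every edge lies in fewer than $k$ triangles.
Theorem \ref{thm-1.2} with $b=k$ and Theorem \ref{thm-1.1} now give
\[
\frac17\,\tau^*(G)\leq e(G)-\rho^2\leq e(G)-k(n-k)\leq\frac1{16}\,\tau^*(G).
\]
Hence $\tau^*(G)=0$ and $e(G)=\rho^2=k(n-k)$. By Theorem \ref{thm-1.2}, $G\cong K_{a,n-a}$ for some
$a$. Finally, $a(n-a)=k(n-k)$ gives $a\in\{k,n-k\}$.
\end{proof}

\begin{rem}\label{rem-1}
If Mader's bound $e(G)\leq k(n-k)$ is taken as known, as it is in \cite{LH}, then
Lemma \ref{lem-2.2} and Theorem \ref{thm-1.1} can be skipped. The whole proof then consists of
Lemma \ref{lem-2.1}, Theorem \ref{thm-1.2} and the last paragraph above.
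If one also quotes the sharp theorem of \cite{ZYZZ} stated in the introduction, the threshold drops
to $n\geq10k$. Indeed, $\rho^2\geq k(n-k)\geq e(G)$ then gives $\rho/3\geq k$, while no edge lies in
$k$ triangles. So $G$ is complete bipartite, and $\rho^2=e(G)=k(n-k)$.
\end{rem}

\begin{rem}\label{rem-2}
For $k\geq3$ and $n\geq2k$, join a cycle of length $n-k+2$ completely to an independent set of $k-2$
vertices. The resulting graph is $k$-connected and each edge has an end of degree $k$, so it is
minimal in both senses. Its spectral radius is the larger root of $z^2-2z=(k-2)(n-k+2)$, which
exceeds $\sqrt{k(n-k)}$ whenever $n-2k+2<\sqrt{k(n-k)}$.
Letting $k\to\infty$ shows that the constant $50$ in Theorem \ref{thm-1.3} cannot be replaced by any
number smaller than $(5+\sqrt5)/2$.
\end{rem}

\end{document}
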